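# A short proof of the no-increasing-profit theorem for mean field mutual holding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bassou, Djete and Touzi characterize the absence of increasing profit in the mean field game of mutual holding by the proportionality of drift and common-noise volatility. We prove this by testing one explicit bounded portfolio, built from two sign functions. The proof needs no truncation, orthogonal projection or passage to a limit. The original proof assumes without justification that a certain strategy may be tested. We assume less, verify our assumption whenever total holdings are locally bounded, and show that the statement is false if it is dropped.

## 1. Known results and what is new

The mutual holding game is due to Djete and Touzi [2]. Bassou, Djete and Touzi [1] added a common noise. Their main theorem, [1, Theorem 4.2], says that there is no increasing profit (NIP) if and only if the population's drift $B$ and common-noise volatility $\Sigma^0$ satisfy $B=\lambda\Sigma^0$ for a scalar process $\lambda$. At an equilibrium, this relation passes to the primitive coefficients. Their reduction of the game to portfolio optimization rests on this theorem.

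For finitely many assets the analogous result is classical. One projects the drift on the kernel of the volatility and trades the projection; see Karatzas and Shreve [3, Theorem 1.4.2], Fontana and Runggaldier [4, Proposition 2.4] and Fontana [5, Theorem 3.1]. Kardaras [6] treats arbitrary families of assets using reproducing kernel Hilbert spaces, but for a stronger viability condition.

With a continuum of firms the projection can be unbounded, while the definition of NIP in [1] tests only bounded strategies. The proof in [1], the only one I know for this setting, therefore proceeds as follows:

1. It truncates to the sets $\{|B|^2+|\Sigma^0|^2\le N,\ |\Sigma^0|\ge c\}$.
2. It solves a least-squares problem on each set.
3. It shows that each residual vanishes, using an auxiliary implication proved by contradiction.
4. It lets $N\to\infty$ and $c\to0$.

The converse uses another truncation, a covariation computation and dominated convergence.

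**What is new.**

- The single identity (5) below replaces the four steps. It gives $\lambda$ in closed form, uses only first moments and needs no measurable selection. It also covers the set $\{\Sigma^0=0\}$, which the truncation sets never reach.
- We identify a premise that the original proof uses without justification, weaken it, and show that it cannot be omitted (Section 4).

The idea of trading a riskless residual and the quadratic-variation argument for the converse are classical [3, 4, 5]. Our portfolio combines $L^1$–$L^\infty$ duality with the textbook proof that linear forms with nested kernels are proportional. The equilibrium computation is that of [1].

## 2. Setting and statement

We use the model of [1, Section 3]. Let $W,W^0$ be independent Brownian motions on $[0,T]$, and let $\mathbb F^0$ be the completed filtration of $W^0$. "Progressive" means $\mathbb F^0$-progressively measurable, jointly with any space variables. Unless another measure is named, "a.e." refers to $dt\otimes d\mathbb P$.

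The population follows
$$dS_t=B_t(S_t)\,dt+\Sigma_t(S_t)\,dW_t+\Sigma^0_t(S_t)\,dW^0_t,$$
with progressive coefficients that are square integrable along $S$. Its conditional law $\mu$ given $W^0$ has marginals $\mu_t=\mathcal L(S_t\mid\mathcal F^0_t)$. Write
$$\langle f_t\rangle=\int f_t(y)\,\mu_t(dy).$$
Since $\mu_t$ is adapted and weakly continuous, this operation preserves progressive measurability. We have $\langle|B_t|+|\Sigma^0_t|\rangle<\infty$ a.e. On exceptional null sets, all objects constructed below are set to zero.

A *strategy* is a progressive field $\beta_t(x,y)$, the holding of a firm in state $x$ in firms in state $y$. Given the population's strategy $\pi$, put
$$m_t(x)=\frac1{1+\langle\pi_t(\cdot,x)\rangle},$$
$$a^\beta_t(x)=m_t(x)\langle\beta_t(x,\cdot)B_t\rangle,\qquad v^\beta_t(x)=m_t(x)\langle\beta_t(x,\cdot)\Sigma^0_t\rangle .$$
A firm using $\beta$ has equity $X$, with $X_0\sim\mu_0$, and gain $G$, with $G_0=0$:
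$$
\begin{aligned}
dX_t&=m_t(X_t)\big(b_t(X_t)\,dt+\sigma_t(X_t)\,dW_t+\sigma^0_t(X_t)\,dW^0_t\big)+dG_t,\\
dG_t&=a^\beta_t(X_t)\,dt+v^\beta_t(X_t)\,dW^0_t .
\end{aligned}\tag{1}
$$
The primitive coefficients $b,\sigma,\sigma^0$ are progressive, Lipschitz and of linear growth. We suppress their dependence on $\mu_t$.

There are two classes of strategies.

- $\mathcal A(\mu,\pi)$ consists of the $\beta$ for which (1) has a weak solution meeting the square-integrability conditions of [1, Definition 3.2]. For bounded $\beta$, these say that the drift and volatilities of $X$ lie in $L^2(dt\otimes d\mathbb P)$. As in [1], the gain of such a strategy is taken to be well defined.
- $\mathcal A_b$ consists of the bounded $\beta$ such that, a.e., $a^\beta_t$ and $v^\beta_t$ are continuous in $x$.

The environment $(\mu,\pi)$ is *admissible* if $\mathcal A_b\subset\mathcal A(\mu,\pi)$ and, a.e., $m_t(x)$ is finite and nonzero for every $x$.

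It is an *equilibrium* if $\pi$ is an optimal strategy and reproduces the population's dynamics. The definition [1, Definition 3.4] includes the identities
$$\frac{B_t(x)}{m_t(x)}=b_t(x)+\langle\pi_t(x,\cdot)B_t\rangle,\qquad
\frac{\Sigma^0_t(x)}{m_t(x)}=\sigma^0_t(x)+\langle\pi_t(x,\cdot)\Sigma^0_t\rangle \tag{2}$$
for $\mu_t$-almost every $x$, a.e.

Fix a class $\mathcal T$ of *test strategies*. The definition of NIP in [1] takes $\mathcal T=\mathcal A_b$, while the proof there works with $\mathcal T=\mathcal A(\mu,\pi)$. We allow either. The two conditions to be compared are:

**(NIP)** If $\beta\in\mathcal T$ and $(X,G)$ solves (1) with $G$ a.s. nondecreasing, then $G_T=0$ a.s.

**(P)** There is a progressive scalar process $\lambda$ such that, a.e., $B_t=\lambda_t\Sigma^0_t$ holds $\mu_t$-almost everywhere.

To deduce anything from NIP, one must be able to test a riskless portfolio at some positive scale. Call a bounded progressive field $\theta_t(y)$ *riskless* if $\langle\theta_t\Sigma^0_t\rangle=0\le\langle\theta_tB_t\rangle$ a.e.

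**(T)** There is a progressive $h$ such that, a.e., $0<h_t(x)\le|m_t(x)|$ for all $x$, and such that $\dfrac{h_t(x)}{m_t(x)}\,\theta_t(y)$ belongs to $\mathcal T$ for every riskless $\theta$.

Step (ii)(a) of the proof in [1] takes (T) for granted, with the particular choice $h=|m|$. So we assume nothing that the original proof does not.

For $\beta=(h/m)\theta$ we have $a^\beta=h\langle\theta B\rangle$ and $v^\beta=0$. Hence any progressive $h$ that is continuous in $x$ and satisfies $0<h\le|m|$ gives (T), for both classes. Two cases are immediate:

- If $|\pi|\le C$, take $h=1/(1+C)$.
- If $m$ is continuous in $x$, take $h=\min(1,|m|)$. This covers the admissibility criterion of [1, Example 3.3] and the strategies of [1, Proposition 5.2].

**Theorem 1.** *Let $(\mu,\pi)$ be admissible.*

*(a) (P) implies NIP.*

*(b) Under (T), NIP implies (P), with*
$$\lambda_t=\frac{\langle B_t\operatorname{sgn}\Sigma^0_t\rangle}{\langle|\Sigma^0_t|\rangle}\qquad(\operatorname{sgn}0=0,\ \ 0/0=0).\tag{3}$$

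*(c) If (P) holds and $(\mu,\pi)$ is an equilibrium, then, a.e., $b_t=\lambda_t\sigma^0_t$ holds $\mu_t$-almost everywhere.*

This is [1, Theorem 4.2] with its tacit premise stated. No integrability of $\lambda$ and no nondegeneracy of any volatility is assumed. The proof is unchanged if NIP refers to one chosen solution of (1) for each strategy.

## 3. Proof of Theorem 1

**(a)** By (P), $a^\beta=\lambda v^\beta$. If $G$ is nondecreasing, its quadratic variation $\int_0^T v^\beta_t(X_t)^2\,dt$ vanishes. So $v^\beta_t(X_t)=0$ a.e., hence $a^\beta_t(X_t)=0$ a.e., and $G=0$.

**(b)** Define $\lambda$ by (3) and, omitting $t$, set
$$R=B-\lambda\Sigma^0,\qquad s=\operatorname{sgn}\Sigma^0,\qquad u=\operatorname{sgn}R,\qquad
\theta=u-\frac{\langle u\Sigma^0\rangle}{\langle|\Sigma^0|\rangle}\,s.\tag{4}$$
Thus $\theta$ buys the firms with positive excess drift $R$, sells those with negative excess drift, and hedges with $s$. It is progressive, and $|\theta|\le2$.

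Since $s\Sigma^0=|\Sigma^0|$, the definitions give $\langle sR\rangle=0$ and $\langle\theta\Sigma^0\rangle=0$. Both equalities also hold when $\langle|\Sigma^0|\rangle=0$, because then $s=\Sigma^0=0$ $\mu_t$-almost everywhere. Therefore
$$\langle\theta B\rangle=\langle\theta R\rangle=\langle uR\rangle=\langle|R|\rangle.\tag{5}$$
So $\theta$ is riskless, and $(h/m)\theta$ is a test strategy. Its gain is
$$G_t=\int_0^t h_r(X_r)\,\langle|R_r|\rangle\,dr,$$
which is nondecreasing. NIP gives $G_T=0$. As $h>0$, we get $\langle|R_t|\rangle=0$ a.e., which is (P).

**(c)** Let $R=B-\lambda\Sigma^0$, with $\lambda$ as in (P). Subtract $\lambda_t$ times the second identity in (2) from the first. For $\mu_t$-almost every $x$, a.e.,
$$b_t(x)-\lambda_t\sigma^0_t(x)=\frac{R_t(x)}{m_t(x)}-\langle\pi_t(x,\cdot)R_t\rangle=0.\qquad\blacksquare$$

## 4. The scope of the theorem

Nothing in this section is used in the proof above.

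### 4.1 The premise cannot be dropped

Read literally, [1, Theorem 4.2] asserts (b) for every admissible environment. That is false for both choices of $\mathcal T$.

**Example 2.** Let $T=1$, $X_0=0$, $S_t=t$ and $B=b=1$, with all volatilities zero. Then (P) fails. Take $\pi_t(y,x)=1/m_t(x)-1$, where $m_1=1$ and, for $t<1$,
$$m_t(x)=\begin{cases}1,&x=t,\\ 1/q,&x\ne t,\ x=p/q\text{ in lowest terms},\ q\ge1,\\ 1/(1-t),&\text{otherwise.}\end{cases}$$
Equation (1) becomes $\dot X_t=m_t(X_t)+a^\beta_t(X_t)$.

*The environment is admissible.* If $\beta\in\mathcal A_b$, then a.e. $a^\beta_t$ is continuous and $|a^\beta_t|\le Cm_t$. Every real number is a limit of rationals whose denominators tend to infinity, so $a^\beta_t\equiv0$. Hence $X_t=t$ is a solution, and its drift is bounded.

*NIP holds.* Take any strategy and any solution with $G$ nondecreasing. Then $\dot X_t\ge m_t(X_t)>0$ a.e., so $X$ is strictly increasing and is rational at only countably many times. Thus $m_t(X_t)\ge1$ a.e., which gives $X_t-t\ge G_t$.

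Suppose $G_{t_0}>0$ for some $t_0<1$. Then $X_t>t$ on $[t_0,1)$, so $\dot X_t\ge1/(1-t)$ a.e. there. This contradicts the finiteness of $X_1$. Hence $G=0$. $\blacksquare$

### 4.2 The premise holds for locally bounded holdings

**Proposition 3.** *Let $(\mu,\pi)$ be admissible. If, a.e., the total holding $x\mapsto\langle\pi_t(\cdot,x)\rangle$ is locally bounded, then (T) holds for both classes. The bounds may depend on $(t,\omega)$.*

*Proof.* Take the classical Lipschitz envelope
$$h_t(x)=\inf_{z\in\mathbb R}\big\{\min(1,|m_t(z)|)+|x-z|\big\}.$$
It is 1-Lipschitz in $x$ and at most $\min(1,|m_t(x)|)$. It is positive, because $|m_t|$ is bounded away from zero on $[x-1,x+1]$. Since $h\le1$, the gains of the strategies in (T) are finite. It remains to choose a progressive version of $h$.

We use the measurable projection theorem [7, Theorem III.23]: if $(E,\mathcal E,\nu)$ is a complete finite measure space, the projection on $E$ of a set in $\mathcal E\otimes\mathcal B(\mathbb R)$ belongs to $\mathcal E$.

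For fixed $x$, the sets $\{h(x)<c\}$ are such projections. So on each $[0,t]\times\Omega$, the function $h(x)$ is measurable for the completion of $\mathcal B([0,t])\otimes\mathcal F^0_t$. Thus $\int_0^t h_r(x)\,dr$ is continuous and adapted, and its left derivative gives a progressive version $\tilde h(x)$ of $h(x)$. The field $\inf_{q\in\mathbb Q}\{\tilde h_t(q)+|x-q|\}$ is progressive and, outside a single null set, equals $h_t(x)$ for all $x$. $\blacksquare$

### 4.3 An exact criterion without the premise

Even when (T) fails, the portfolio (4) detects every increasing profit.

**Proposition 4.** *Let $(\mu,\pi)$ be any admissible environment and let $\mathcal T=\mathcal A_b$. Define $\lambda,R,\theta$ by (3) and (4). Then NIP holds if and only if*
$$h_t(X_t)\,\langle|R_t|\rangle=0\quad\text{a.e.}$$
*whenever $h\ge0$ is progressive and continuous in $x$, $h/m$ is bounded, and $X$ solves (1) for the strategy $(h/m)\theta$.*

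*Proof.* These strategies lie in $\mathcal A_b$. By (5), their gains are $\int h_t(X_t)\langle|R_t|\rangle\,dt$, so NIP implies the condition.

Conversely, let $\beta\in\mathcal A_b$ have a solution $(X,G)$ with $G$ nondecreasing. Put
$$h=\frac{(a^\beta-\lambda v^\beta)^+}{\langle|R|\rangle}.$$
This is continuous in $x$. Also $h/m$ is bounded, since $a^\beta-\lambda v^\beta=m\langle\beta R\rangle$. Along $X$ we have $v^\beta=0$ and $a^\beta\ge0$ a.e., so $a^\beta=h\langle|R|\rangle$ there. Hence the same pair $(X,G)$ solves (1) for $(h/m)\theta$, and the condition gives $G=0$. $\blacksquare$

### 4.4 Equilibrium alone is not enough

As in the proof in [1], part (c) assumes equilibrium in addition to (P). The informal claim in [1] that every equilibrium satisfies NIP needs further assumptions.

For example, take $T=2$, $X_0=-1$, $S_t=\min(t-1,0)$ and zero volatilities. On $[0,1]$ let $B=b=1$ and $\pi=0$. On $(1,2)$ let $B=0$, $b_t(x)=-x$ and $\pi_t=1-t$.

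For $\beta\in\mathcal A_b$, equation (1) on $[0,1]$ is a scalar ODE with a bounded progressive drift that is continuous in $x$. Approximating the drift from above by its Lipschitz envelopes gives an adapted solution as a decreasing limit. On $[1,2]$, every strategy gives $X_t=(2-t)X_1$. So the environment is admissible, and $X_2=0$ always.

Every strategy in $\mathcal A(\mu,\pi)$ is therefore optimal for the criterion $\mathbb E[X_T]$. Since $\pi$ reproduces $S$, this is an equilibrium. Yet $\beta=1$ earns the increasing profit $G_t=\min(t,1)$.
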